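\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\ff{\mathfrak{f}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\TW{\mathbb{T}_W}
\newcommand\TWlf{\mathbb{T}_W^{\mathrm{lf}}}
\newcommand\Tgl{\mathbb{T}_{\mathfrak{gl}(\infty)}}
\newcommand\tTgl{\widetilde{\mathbb{T}}_{\mathfrak{gl}(\infty)}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbL{\mathbb{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\sE{\mathsf{E}}
\newcommand\sS{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ad}{ad}
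\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cyc}{Cyc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Extensions of tensor modules over $W(\infty)$]{Extensions, blocks and injective hulls of tensor modules over $W(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calixto and Hoyt introduced a category $\TW$ of modules over the Lie superalgebra $W(\infty)$ and classified its simple objects. We construct injective resolutions in $\TW$, and we express all extension groups between simple modules as the cohomology of explicit finite complexes of Lie words. We determine the injective hulls of the simple modules, and we show that the locally finite objects form a highest weight category. We prove that $\TW$ has a single block up to parity, and that it is not Koszul. These results answer the questions posed by Calixto and Hoyt.
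\end{abstract}

\maketitle

\section*{Introduction}

The homological algebra of tensor modules over $\fsl(\infty)$ is well understood. Penkov and Styrkas found the socle filtrations of the mixed tensor powers \cite{PSt11}. Dan-Cohen, Penkov and Serganova proved that these modules are injective and that the category of tensor modules is Koszul \cite{DPS16}.

Less is known for Lie superalgebras of Cartan type. For $W(n)$, Bernstein and Leites realized the simple finite-dimensional modules by tensor fields \cite{BL81}, Serganova described the induced modules \cite{S05}, and Shomron found the blocks \cite{Sh}. Calixto and Hoyt \cite{CH} defined a category $\TW$ of modules over $W(\infty)=\varinjlim W(n)$. They proved that its simple objects correspond to the simple objects of the category $\Tgl$ of tensor $\fgl(\infty)$-modules, and they embedded each of them in an injective object. They left open the extension groups and the blocks. They also asked whether $\TW$ is Koszul, whether it is a highest weight category, and whether it is equivalent to $\Tgl$.

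In this paper we settle these questions. Throughout, modules are taken up to change of parity (see Section~\ref{sec:W}).

\begin{theo*}
\begin{enumerate}[(1)]
\item For simple modules $L,L'\in\TW$, the space $\bigoplus_i\Ext^i(L,L')$ is finite dimensional. It is the cohomology of an explicit finite complex of Lie words and cyclic words (Theorem~\ref{thm:simples}).
\item The injective hull of a simple module is filtered by modules of tensor fields, with multiplicities given by an explicit recursion (Theorem~\ref{thm:hull}). The category $\TW$ is not locally artinian, but its largest locally artinian subcategory is a highest weight category (Corollary~\ref{cor:hw}).
\item The category $\TW$ has one block. Neither $\TW$ nor its subcategory of finite length modules is equivalent to $\Tgl$ (Theorem~\ref{thm:block}).
\item The Yoneda algebra of the simple modules is not generated in degrees $0$ and $1$. Hence $\TW$ is not Koszul (Theorem~\ref{thm:koszul}).
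\end{enumerate}
\end{theo*}

The main step is in Section~\ref{sec:res}. Relative Lie superalgebra cochains can be written as graphs, but their cohomology is too large, because it does not take the large annihilator condition into account. We show that the graphs without ``closed'' components give an injective resolution in $\TW$. The stability theorem of Fuchs \cite{Fu83} then reduces the computation to trivalent graphs modulo the Jacobi identity.

The use of graphs for invariant cochains is not new. Markl applied it to natural differential operators \cite{Ma09}, and Dotsenko generalized the theorem of Fuchs using wheeled operads \cite{Do23}. The closest results on module categories concern polynomial representations, in which the conatural module does not occur. Sam, Snowden and Tosteson identified the polynomial representations of the infinite Witt algebra with contravariant functors on finite sets \cite{SST}. Powell related the category of finite sets, by Koszul duality, to the homology of free Lie algebras with coefficients in tensor powers of the adjoint module \cite{Po24}. His complex is the polynomial case of ours (Example~\ref{ex:poly}). Our counterexample to Koszulity uses mixed tensors.

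Two problems remain.
\begin{enumerate}
\item We obtain closed formulas for the dimensions of the extension groups only for some families. Is there one in general? This includes the computation of the homology studied in \cite{Po24,Po25}.
\item Is the Yoneda algebra generated in bounded degree?
\end{enumerate}

\section{Tensor modules over $\fgl(\infty)$}\label{sec:gl}

\subsection*{Notation}
We work over $\C$. The spaces $V$ and $V_*$ have dual bases $\xi_1,\xi_2,\dots$ and $\partial_1,\partial_2,\dots$. We put $\fgl(\infty)=V\otimes V_*$ and $V^{r,s}=V^{\otimes r}\otimes V_*^{\otimes s}$. The symbols $\Lambda^k$, $S^k$ and $\mathbb S_\lambda$ denote the ordinary Schur functors. We write $\pm$ for signs that come from the sign rule and play no role.

\subsection{The category $\tTgl$}
Let $\ft_n'$ be the span of the $\xi_i\partial_j$ with $i,j\ge n$. Let $\tTgl$ be the category of integrable $\fgl(\infty)$-modules in which every vector is killed by some $\ft_n'$, and let $\Tgl$ be its subcategory of finite length modules. We use the following results of \cite{PSt11,DPS16}, in the form for $\fgl(\infty)$ explained in \cite[\S1]{CH}.

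\begin{theo}\label{thm:gl}
\begin{enumerate}[(1)]
\item Every object of $\tTgl$ is a sum of finite length modules. The simple objects $X=V_{\lambda,\mu}$ are indexed by pairs of partitions. The injective hull of $X$ is $\tilde X=\mathbb S_\lambda V\otimes\mathbb S_\mu V_*$.
\item The homomorphisms $V^{a,b}\to V^{r,s}$ are spanned by compositions of contractions and permutations. The socle of $V^{r,s}$ is the common kernel of the contractions. Its constituents are the $V_{\lambda,\mu}$ with $(|\lambda|,|\mu|)=(r,s)$.
\item Let $X=V_{\lambda,\mu}$ and $(r,s)=(|\lambda|,|\mu|)$. Then $X$ has a finite injective resolution $X^\bullet$ with $X^0=\tilde X$, in which $X^j$ is a summand of a finite sum of copies of $V^{r-j,s-j}$.
\item The composition factors of $\tilde X/X$ are obtained by removing $c\ge1$ boxes from each of $\lambda$ and $\mu$. Every pair obtained with $c=1$ occurs.
\end{enumerate}
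\end{theo}

We call $(r,s)$ the \emph{size} of $X$, and we put $|X|=r-s$. Every $M\in\tTgl$ is a weight module. The sum of the coordinates of a weight defines a grading $M=\bigoplus M^j$, which is preserved by all homomorphisms. A simple module $X$ lies in degree $|X|$. We use the notation $|X|$ for the degree of any homogeneous module.

\subsection{Diagrams}
For $A,X\in\tTgl$, let $[A,X]$ be the span of the homogeneous linear maps $A\to X$ that commute with some $\ft_n'$. Then $[A',[A,X]]=[A\otimes A',X]$.

Call the tensor factors of $V^{a,b}$ \emph{input slots} and those of $V^{r,s}$ \emph{output slots}. A \emph{diagram} $\pi$ is a set of disjoint pairs of slots. Each pair consists either of two input slots of opposite types, or of an input slot and an output slot of the same type. Two output slots are never paired. A slot that is not paired is \emph{free}.

Let $Z_\pi$ be the tensor product of the free output slots and of the duals of the free input slots, where $V$ and $V_*$ count as dual to each other. Reading pairs as contractions and identity maps gives a homomorphism $Z_\pi\to[V^{a,b},V^{r,s}]$.

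\begin{lem}\label{lem:diag}
\begin{enumerate}[(1)]
\item We have $[V^{a,b},V^{r,s}]=\bigoplus_\pi Z_\pi$. In particular, this module is injective of finite length.
\item Let $B$ be a set of input slots and let $\psi=\sum\psi_\pi$. The following are equivalent:
\begin{itemize}
\item for some $n$, the map $\psi$ kills all basis tensors whose indices in $B$ are at least $n$;
\item $\psi_\pi=0$ unless $\pi$ has a free slot in $B$.
\end{itemize}
\item The functor $[-,V^{r,s}]$ is exact on $\Tgl$.
\end{enumerate}
\end{lem}

\begin{proof}
Split $V$ and $V_*$ into the parts with indices $<n$ and $\ge n$. Apply Theorem~\ref{thm:gl}(2) to $\ft_n'\cong\fgl(\infty)$. It shows that a $\ft_n'$-map is a sum of diagrams whose free slots carry indices $<n$ and whose pairs run over indices $\geq n$. Such a truncated pair differs from a full pair by a finite sum of terms with two free slots. So the $Z_\pi$ span.

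Let $\psi=\sum\psi_\pi$, and choose $n$ larger than all indices occurring in the tensors $\psi_\pi$. Fix $\pi$. Consider a matrix coefficient of $\psi$ in which the pairs of $\pi$ receive distinct indices $\ge n$ and the free slots receive indices $<n$. Only diagrams containing $\pi$ contribute to it. If $\psi_{\pi'}=0$ for all $\pi'\supsetneq\pi$, these matrix coefficients are therefore the coordinates of $\psi_\pi$.

Taking $\pi$ maximal with $\psi_\pi\ne0$ proves (1). Taking $\pi$ maximal among such diagrams with no free slot in $B$ proves the nontrivial implication of (2). Finally, $V^{r,s}$ is injective over each $\ft_n'$, which gives (3).
\end{proof}

\section{The category $\TW$ and tensor fields}\label{sec:W}

Let $\g=W(\infty)$ be the span of the superderivations $f\partial_j$ of the Grassmann algebra $\Lambda(V)$. It is graded by $\g^j=\Lambda^{j+1}V\otimes V_*$ for $j\ge-1$, and $\g^0=\fgl(\infty)$. Put $\g^>=\bigoplus_{j>0}\g^j$ and $\g^\ge=\g^0\oplus\g^>$. Let $\ft_n\subset\g$ be the span of the monomials all of whose indices are at least $n$. Every element of $\g$ commutes with $\ft_n$ for $n\gg0$.

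The category $\TW$ of \cite{CH} consists of the graded $\g$-modules that are integrable over $\g^0$ and in which every vector is killed by some $\ft_n$. The last requirement is the \emph{large annihilator condition}. A grading always exists, by Section~\ref{sec:gl}. Each module is the direct sum of a submodule on which parity equals degree modulo $2$ and a submodule on which it does not. So the category is a product of two copies of one category, exchanged by change of parity. From now on $\TW$ denotes the copy in which parity equals degree, and $\Ext$ is taken in $\TW$.

Define a category $\bbP$ of $\g^\ge$-modules in the same way, using $\ft_n\cap\g^\ge$. We regard $\g^0$-modules as $\g^\ge$-modules on which $\g^>$ acts by zero. For $Z\in\bbP$, let
\[
\cT(Z)=\Lambda(V)\otimes Z\ \subset\ \Hom_\C(\Lambda(V_*),Z)=\Hom_{\g^\ge}(\bU(\g),Z)
\]
be the space of coinduced vectors that are killed by almost all $\partial_j$.

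\begin{lem}\label{lem:T}
The functor $\cT:\bbP\to\TW$ is exact and is right adjoint to restriction. In particular, it preserves injectives.
\end{lem}

\begin{proof}
It suffices to show that each $\phi\in\cT(Z)$ is killed by some $\ft_n$. Then $\cT(Z)$ is exactly the submodule of vectors satisfying the large annihilator condition, and the claims follow from Frobenius reciprocity.

Choose $n$ such that $\partial_j\phi=0$ for $j\ge n$, and such that $\ft_n\cap\g^\ge$ kills the finite-dimensional space $\phi(\Lambda(V_*))$. By the PBW Theorem,
\[
\bU(\ft_n)\ft_n=\bU(\ft_n)(\ft_n\cap\g^{-1})+(\ft_n\cap\g^\ge)\bU(\ft_n\cap\g^\ge).
\]
Since $\partial_1,\dots,\partial_{n-1}$ supercommute with $\ft_n$, the map $\phi$ vanishes on $\Lambda(\partial_1,\dots,\partial_{n-1})\bU(\ft_n)\ft_n$. This space contains $\Lambda(V_*)\ft_n$, so $\ft_n\phi=0$.
\end{proof}

For a $\g^0$-module $X$, the module $\cT(X)$ is the module of tensor fields of \cite[\S6]{CH}. The $\partial_j$ act on it by differentiating the first factor. Hence every nonzero submodule meets $X=1\otimes X$.

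\begin{theo}[{Calixto, Hoyt \cite[\S\S5--6]{CH}}]\label{thm:CH}
For simple $X\in\Tgl$, the submodule $L(X)\subset\cT(X)$ generated by $X$ is simple. The $L(X)$ are pairwise nonisomorphic and exhaust the simple objects of $\TW$. Moreover, $L(X)=\cT(X)$ unless $X=S^rV$ for some $r\ge0$.
\end{theo}

We call $X$ \emph{typical} if it is not of the form $S^rV$. Put $\Omega^r=\cT(S^rV)$ and $L_r=L(S^rV)$. The $\Omega^r$ form the de Rham complex, which is a resolution of $L_0=\C$. The exact forms of degree $r\ge1$ are generated by the constant ones. Indeed, if $\omega$ is constant and $N\gg0$, then $df\cdot\omega=\pm(f\partial_N)(d\xi_N\cdot\omega)$. Thus we have exact sequences
\begin{equation}\label{eq:dR}
0\to L_r\to\Omega^r\xrightarrow{\ d\ }L_{r+1}\to0 .
\end{equation}

\section{Injective hulls}\label{sec:inj}

\subsection{Coinduction from $\g^0$}
Put $\bU=\bU(\g^>)$. Let $\sS^a$ and $\sE^i$ be the symmetric and exterior powers of $\g^>$ in the super sense.

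Since $\g^j$ is a summand of $V^{j+1,1}$, Lemma~\ref{lem:diag} applies to tensor powers of $\g^>$. We regard the $j+2$ input slots of a factor $\g^j$ as the \emph{legs} of a \emph{vertex} of degree $j$. All conditions that we impose on diagrams will be invariant under permutations of vertices, of the $V$-legs of a vertex, and of output slots. They therefore define direct summands of $[\sS^a,X]$ and $[\sE^i,X]$, for $X$ a summand of $V^{r,s}$.

Call $Z\in\tTgl$ \emph{admissible} if $Z^j=0$ for $j\gg0$ and each $Z^j$ is injective of finite length. For such $Z$, put
\[
J(Z)=\{\phi\in[\bU,Z]\mid \phi(\bU\cdot(\g^>\cap\ft_n))=0\text{ for some }n\}.
\]
This is a $\g^\ge$-module, with $(x\phi)(u)=\pm\phi(ux)$ for $x\in\g^>$, and it lies in $\bbP$. Evaluation at $1$ gives
\begin{equation}\label{eq:adj}
\Hom_\g(M,\cT J(Z))=\Hom_{\g^\ge}(M,J(Z))=\Hom_{\g^0}(M,Z)\qquad(M\in\TW).
\end{equation}
So $\cT J(Z)$ is injective in $\TW$. Let $F^aJ(Z)$ consist of the maps that vanish on products of fewer than $a$ elements of $\g^>$.

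\begin{prop}\label{prop:J}
The module $\gr^aJ(Z)$ is the summand of $[\sS^a,Z]$ given by the diagrams in which every vertex has a free leg. Consequently $J(Z)$ is admissible, and $J(Z)\cong\bigoplus_a\gr^aJ(Z)$ over $\g^0$.
\end{prop}

\begin{proof}
The symbol of an element of $F^aJ(Z)$ vanishes when one of its arguments lies in $\ft_n$, for some $n$. By Lemma~\ref{lem:diag}(2), this says that every vertex has a free leg.

Conversely, let $\psi\in[\sS^a,Z]$ commute with $\ft_n'$ and vanish when an argument lies in $\ft_n$. The monomials of $\g^>$ outside $\ft_n$ span a $\ft_n'$-stable complement $\mathfrak m$ of $\g^>\cap\ft_n$. Symmetrization is an isomorphism of filtered $\ft_n'$-modules from the supersymmetric algebra of $\mathfrak m$ to $\bU/\bU(\g^>\cap\ft_n)$. Extend $\psi$ by zero from the $a$th power of $\mathfrak m$ to the other powers. This gives an element of $F^aJ(Z)$ with symbol $\psi$.

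In each degree the filtration is finite and its quotients are injective of finite length. Hence it splits.
\end{proof}

\subsection{Filtrations by tensor fields}
For a simple module $X$ of size $(r,s)$, put $\|X\|=2r-s$. Define a partial order by
\[
Y>X\quad\Longleftrightarrow\quad |Y|\le|X|\ \text{ and }\ \|Y\|\le\|X\|,\ \text{ with at least one inequality strict.}
\]
The numbers $|X|$ and $\|X\|$ determine the size, so all intervals are finite. Let $I(X)$ be the injective hull of $L(X)$ in $\TW$. We write $[M:X]$ for a multiplicity over $\g^0$. A module is \emph{locally finite} if it is a sum of finite length submodules.

\begin{theo}\label{thm:hull}
Let $X\in\Tgl$ be simple.
\begin{enumerate}[(1)]
\item The module $I(X)$ is locally finite, and $\cT J(\tilde X)\cong\bigoplus_{Y}I(Y)^{\oplus[L(Y):X]}$.
\item The module $I(X)$ has an exhaustive increasing filtration whose first term is $\cT(X)$. The other quotients are modules $\cT(Y)$ with $Y>X$, each occurring finitely often.
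\item The multiplicities in this filtration are determined by
\[
(I(X):\cT(Y))=[J(\tilde X):Y]-\sum_{|Y|\le|X'|<|X|}[L(X'):X]\,(I(X'):\cT(Y)).
\]
The sum is finite, and $[J(\tilde X):Y]$ is given by Proposition~\ref{prop:J}.
\end{enumerate}
\end{theo}

\begin{proof}
Put $Z=J(\tilde X)$ and $N=\cT(Z)$. The $\g^\ge$-submodules $Z^{\ge j}$ have finite length over $\g^0$. By Theorem~\ref{thm:CH} and \eqref{eq:dR}, the modules $\cT(Z^{\ge j})$ have finite length, so $N$ is locally finite. By \eqref{eq:adj}, the module $L(Y)$ occurs $[L(Y):X]$ times in $\soc N$. In particular $I(X)$ is a summand of $N$. An injective object of a locally finite category is the direct sum of the injective hulls of the summands of its socle. This proves (1).

Let $X$ have size $(r,s)$. The top component of $Z$ is $Z^{|X|}=\tilde X$, and its constituents other than $X$ are larger than $X$ by Theorem~\ref{thm:gl}(4). A diagram contributing to $Z^{|X|-w}$ has at most $w$ vertices, and each vertex has one $V_*$-leg. So a constituent $Y$ of $Z^{|X|-w}$, of size $(p,q)$, satisfies $p\le r+w$. Then $\|Y\|=p+|Y|\le\|X\|$. Hence $Y>X$ if $w>0$.

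For $M\in\TW$, let $M_{j}$ be the largest submodule concentrated in degrees $\ge j$. This construction respects direct sums. Lemma~\ref{lem:T} gives $N_j=\cT(Z^{\ge j})$, so $N_j/N_{j+1}=\cT(Z^j)$. It also gives $\End_\g\cT(Z^j)=\End_{\g^0}Z^j$. Therefore the summand $I(X)_j/I(X)_{j+1}$ of $\cT(Z^j)$ equals $\cT(Z')$ for a summand $Z'$ of $Z^j$. For $j=|X|$ this summand contains $L(X)$, so $Z'=\tilde X$. Refining by composition series of the modules $Z'$ proves (2).

If $[L(X'):X]\ne0$, then either $|X'|<|X|$, or $X'=X$ and the multiplicity is $1$. Now (3) follows by comparing the quotients $M_j/M_{j+1}$ on the two sides of (1). The sum is finite because $N_{|Y|}$ has finite length.
\end{proof}

\begin{example}
We have $J(\C)^{-1}=(V\otimes\Lambda^2V_*)\oplus V_*$. The only $X'$ of degree $-1$ with $[L(X'):\C]\neq0$ is $V_*$, with multiplicity $1$. So $I(\C)_0=\Lambda(V)$ and $I(\C)_{-1}/I(\C)_0=\cT(V\otimes\Lambda^2V_*)$. \hfill$\bigcirc$
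\end{example}

Recall from \cite[Definition~3.1]{CPS88} that a highest weight category is locally artinian, meaning that all its objects are locally finite. Its simple objects are indexed by an interval-finite poset. Each simple object embeds in a costandard object whose other composition factors are smaller, and composition multiplicities and homomorphism spaces of costandard objects are finite. Finally, injective hulls have filtrations as in Theorem~\ref{thm:hull}(2). Let $\TWlf\subset\TW$ be the full subcategory of locally finite modules.

\begin{cor}\label{cor:hw}
The category $\TWlf$ is a highest weight category with costandard objects $\cT(X)$. The category $\TW$ is not locally artinian.
\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{thm:CH} and~\ref{thm:hull} and from \eqref{eq:dR}, since $S^{r+1}V<S^rV$.

For the second we adapt an example from \cite{SST}. The module $\Lambda(V)\otimes\Lambda(V)$ is generated by $\xi_1\otimes\xi_2$, because $f\otimes g=\pm(f\partial_a)(g\partial_b)(\xi_a\otimes\xi_b)$ for distinct $a,b\gg0$. The powers of the kernel of multiplication $\Lambda(V)\otimes\Lambda(V)\to\Lambda(V)$ are submodules. They decrease strictly, since the $k$th power has lowest degree $k$. So this cyclic module has infinite length.
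\end{proof}

\section{Injective resolutions}\label{sec:res}

In this section $X$ is a homogeneous injective $\g^0$-module of finite length. It suffices to describe the constructions for $X=V^{r,s}$.

\subsection{Closed components}
Put $D^i=[\sE^i,X]$. The vertices of a diagram, together with the pairs of legs, form a graph.

\begin{defin}
A connected component of this graph is \emph{closed} if none of its vertices has a free leg. Let $C^i=C^i(X)\subset D^i$ be the summand given by the diagrams without closed components.
\end{defin}

The module $C^i$ is admissible. It is also functorial in $X$. Indeed, contracting two output slots can join components or make a leg free, but it cannot remove a free leg.

Let $d_0:D^i\to D^{i+1}$ be the Chevalley--Eilenberg differential of $\g^>$ with trivial coefficients. The bracket of $\g^>$ is a sum of contractions of one argument with the other. Thus $d_0$ splits a vertex into two vertices joined by an edge, and it does not change the free legs of a component. Hence $(C^\bullet,d_0)$ is a direct summand of $(D^\bullet,d_0)$.

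Let $\sE^\bullet\otimes\bU$ be the standard resolution of $\C$ by right $\bU$-modules. Its boundary map induces a differential $d$ on $J(D^\bullet)\subset[\sE^\bullet\otimes\bU,X]$, which commutes with $\g^\ge$.

\begin{theo}\label{thm:res}
The modules $J(C^i)$ form a subcomplex of $J(D^\bullet)$, and
\[
0\to\cT(X)\to\cT J(C^0)\to\cT J(C^1)\to\cdots
\]
is an injective resolution in $\TW$ by locally finite modules.
\end{theo}

\begin{proof}
Since $d$ commutes with $\g^>$, the first claim follows if $(d\phi)(1)\in C^{i+1}$ for all $\phi\in J(C^i)$. Now $(d\phi)(1)$ is the sum of $d_0(\phi(1))\in C^{i+1}$ and the antisymmetrization of $\phi|_{\g^>}\in[\g^>,C^i]$.

The map $\phi|_{\g^>}$ vanishes on $\g^>\cap\ft_n$ for some $n$. By Lemma~\ref{lem:diag}(2), its diagrams arise from diagrams of $C^i$ by adding a vertex that has a free leg. Each old free leg either stays free or is joined to the new vertex. So no closed component appears.

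By Lemma~\ref{lem:T}, it remains to show that $J(C^\bullet)$ resolves $X$. Filter the complex by placing $F^aJ(C^i)$ in filtration $m=a+i$. This filtration is preserved by $d$ and is finite in each degree of the grading. On the associated graded, the bracket terms of $d$ vanish, and we obtain a subcomplex of the Koszul complex $\bigoplus_{a+i=m}[\sE^i\otimes\sS^a,X]$.

The Koszul complex is the space of $S_m$-invariants in $[(\g^>)^{\otimes m},X]\otimes\mathsf K^{\otimes m}$. Here $\mathsf K=(\C\mathsf s\xrightarrow{\sim}\C\mathsf e)$ lies in cohomological degrees $0$ and $1$, and it records whether a vertex belongs to $\sS$ or to $\sE$. By Proposition~\ref{prop:J}, our subcomplex is defined by two conditions: every $\sS$-vertex has a free leg, and the $\sE$-vertices alone form no closed component. Given the first condition, the second says that the whole diagram has no closed component. So our subcomplex is the space of invariants in
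\[
\bigoplus_{\pi\text{ without closed components}}Z_\pi\otimes\bigotimes_{v}\mathsf K_v,
\qquad
\mathsf K_v=\begin{cases}\mathsf K&\text{if the vertex $v$ has a free leg,}\\ \C\mathsf e&\text{otherwise.}\end{cases}
\]
If $m>0$, then some vertex of each $\pi$ has a free leg, so this complex is acyclic. If $m=0$, it is $X$.

Local finiteness follows as in Theorem~\ref{thm:hull}, since $J(C^i)$ is admissible.
\end{proof}

\begin{cor}\label{cor:lf}
Extension groups between simple modules are the same in $\TW$, in $\TWlf$, and in the category of finite length objects of $\TW$.
\end{cor}

\begin{proof}
For targets $\cT(Y)$ with $Y$ simple, the first two agree: apply Theorem~\ref{thm:res} to the terms of $Y^\bullet$ and take the total complex. For targets $L_r$, use the resolution $L_r\to\Omega^r\to\Omega^{r+1}\to\cdots$. The last two agree because $\TWlf$ is the ind-completion of its finite length objects.
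\end{proof}

\subsection{Reduction to trivalent diagrams}
The theorem of Fuchs \cite{Fu83} (see also \cite{Do23}) concerns the Lie algebra of polynomial vector fields on $\C^n$ that vanish to order two at the origin. It states that, for fixed $i\ne w$ and $n\gg0$, the degree $w$ part of the $i$th homology group is zero.

\begin{lem}\label{lem:fuchs}
The degree $w$ part of $H_i(\g^>)$ is zero for $i\neq w$.
\end{lem}

\begin{proof}
Passing to the direct limit gives the statement for the Lie algebra $\bigoplus_{j\ge1}S^{j+1}V\otimes V_*$, with $V$ even. The chain complex of this Lie algebra is built from permutations and contractions. The same formulas, read with $V$ and $V_*$ odd, give the chain complex of $\g^>$.

By Theorem~\ref{thm:gl}(2) and Lemma~\ref{lem:diag}(1), the homomorphisms between the $V^{a,b}$ have a basis of diagrams. With the sign rule, these compose in the same way for both parities. So the two chain complexes become isomorphic after applying $\Hom_{\g^0}(-,V^{r,s})$. These functors are exact and together detect nonzero modules.
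\end{proof}

Write $C^i=\bigoplus_{w\ge i}C^{i,w}$, where $w$ is the total degree of the vertices, and put
\[
\bbL^i(X)=C^{i,i}/d_0C^{i-1,i}.
\]
By Lemmas~\ref{lem:diag}(3) and~\ref{lem:fuchs}, the sequence
\begin{equation}\label{eq:split}
0\to C^{0,w}\to\cdots\to C^{w,w}\to\bbL^w(X)\to0
\end{equation}
is exact. It splits because the $C^{i,w}$ are injective. In particular $\bbL^w(X)$ is injective of finite length.

Since $\g^1$ is odd, an element of $C^{i,i}$ is a polynomial function of degree $i$ of an element $Q\in\g^1$. We identify $Q=-\frac12\sum c_{ab}^j\xi_a\xi_b\partial_j$ with the skew bracket on $V_*$ that has structure constants $c_{ab}^j$. Then $[Q,e]=\ad e\in\g^0$ for $e\in V_*$, and $[Q,Q]$ is a nonzero multiple of the Jacobiator. Moreover, $d_0\psi$ is a nonzero multiple of $\psi([Q,Q],Q,\dots,Q)$ for $\psi\in C^{i-1,i}$. Thus $\bbL^i(X)$ is given by the diagrams with $i$ trivalent vertices and no closed component, modulo the Jacobi identity.

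\begin{theo}\label{thm:ext}
For $M\in\TW$, put
\[
K^i(M,X)=\Hom_{\g^0}\bigl(M^{|X|-i},\bbL^i(X)\bigr),\qquad(\delta\phi)(Q)=\phi(Q)\circ Q .
\]
Then $\Ext^i(M,\cT(X))\cong H^i(K(M,X))$, naturally in $X$ and as $\delta$-functors of $M$. If $Y\in\Tgl$ is simple, then $\Ext^\bullet(M,\cT(Y))$ is the cohomology of the total complex of $K(M,Y^\bullet)$.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:res} and \eqref{eq:adj}, the groups $\Ext^i(M,\cT(X))$ are computed by
\[
\Hom_{\g^0}(M,C^i)=\prod_{w\ge i}\Hom_{\g^0}(M,C^{i,w}).
\]
The differential is $d=d_0+d_1$, where $d_1$ comes from the action of $\g^>$ on $M$ and raises $w$.

Let $R^i$ be the kernel of the projection onto $K^i(M,X)$. It consists of the factors with $w>i$ and of the elements $d_0\psi$ with $\psi\in\Hom_{\g^0}(M,C^{i-1,i})$. The former are mapped into $R^{i+1}$ by $d$. So are the latter, since $dd_0\psi=-dd_1\psi$ and $d_1\psi$ lies in the factors with $w>i$. Thus $R$ is a subcomplex. It is complete for the filtration by $w$, and its graded pieces are acyclic because \eqref{eq:split} splits. Hence $R$ is acyclic.

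On the quotient only the action of $\g^1$ survives. It gives $\delta$ after rescaling the terms by nonzero constants. All these maps are natural in $M$ and $X$. For the last claim, apply them to the total complex of $\cT J(C^\bullet(Y^\bullet))$.
\end{proof}

\section{Extensions between simple modules}\label{sec:ext}

\subsection{Complexes of Lie words}
Fix $p,q,r,s\ge0$. Let $\ff$ be the free Lie algebra on the letters $e_1,\dots,e_r,z_1,\dots,z_q$. For $u$ in the augmentation ideal of $\bU(\ff)$, let $\tr(u)$ be its class modulo commutators. These classes are treated as commuting variables. A \emph{chain} is a linear combination of expressions
\begin{equation}\label{eq:chain}
c=\tr(u_1)\cdots\tr(u_h)\ \ t_1\wedge\dots\wedge t_k\otimes(y_1,\dots,y_p;\,x_1,\dots,x_s).
\end{equation}
Here the $t_l,y_l,x_l\in\ff$ are Lie monomials and the $u_l$ are associative monomials. Every letter occurs exactly once, and \emph{each $x_l$ and each $u_l$ contains one of the letters $z_m$}. We give $c$ the cohomological degree $i=(r-s)-(p-q)-k$.

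Let $c_l$ be $c$ with $t_l$ omitted, and let $c_{lm}$ be $c$ with $t_l$ and $t_m$ omitted. Define $c_l\cdot t_l$ to be the sum of the following terms:
\begin{enumerate}[(a)]
\item for each $m$, the result of replacing $y_m$ by $[y_m,t_l]$ in $c_l$;
\item for each $z_m$ not occurring in $t_l$, the result of substituting $[t_l,z_m]$ for $z_m$ in $c_l$;
\item for each $z_m$ occurring in $t_l$, the term $-\tr(z_mu)\,c_l$, where $t_l=\ad(u)z_m$ with $u\in\bU(\ff)$.
\end{enumerate}
Put
\begin{equation}\label{eq:delta}
\delta c=\sum_l(-1)^{l+1}c_l\cdot t_l+\sum_{l<m}(-1)^{l+m}[t_l,t_m]\wedge c_{lm}.
\end{equation}

\begin{prop}\label{prop:words}
The complex $K(\cT(V^{p,q}),V^{r,s})$ is the complex of chains \eqref{eq:chain} with differential \eqref{eq:delta}. The complex $K(\cT(\soc V^{p,q}),V^{r,s})$ is its quotient by the chains in which some $y_l$ is a letter $z_m$.
\end{prop}

\begin{proof}
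An element of $\Hom_{\g^0}(\Lambda^kV\otimes V^{p,q},C^{i,i})$ is a combination of diagrams without free slots, in which every component has a leg joined to $\Lambda^kV\otimes V^{p,q}$. Read such a diagram as an expression in the bracket $Q$. Its arguments are the $z_m$, which stand for the $V_*$-factors of $V^{p,q}$, and the $e_m$, which are dual to the $V$-factors of $V^{r,s}$. Its values are the $t_l$ and $y_l$, dual to $\Lambda^kV$ and to the $V$-factors of $V^{p,q}$, and the $x_l$, which lie in the $V_*$-factors of $V^{r,s}$.

Each vertex has one outgoing leg. So a component is either a rooted tree or a cycle with trees attached. Trees modulo the Jacobi identity are Lie words. A cycle with attached trees $v_1,\dots,v_m$ represents the trace of $\ad v_1\cdots\ad v_m$. Sending it to $\tr(v_1\cdots v_m)$ respects the Jacobi relations, and these relations reduce to the case where the $v_l$ are letters. So cycles modulo the Jacobi identity are cyclic words. The absence of closed components and of pairs of output slots is the condition in italics above.

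For a $\g^0$-module $Y$, the element $Q$ acts on $\cT(Y)$ by the Chevalley--Eilenberg operator $Q\otimes1+\sum_a\xi_a\otimes\ad\partial_a$. Indeed, both operators raise degree by one and have anticommutator $[Q,\partial_a]$ with $\partial_a$, and this determines them by induction on degree. The transpose of this operator is \eqref{eq:delta}. Terms (a) come from the action on the $V$-factors, and terms (b) and (c) from the action on the $V_*$-factors. In case (c), substituting $t_l$ into its own argument gives the trace of $v\mapsto[\ad(u)v,z_m]$, which is $-\tr(z_mu)$.

The last claim follows from Theorem~\ref{thm:gl}(2), since $K(-,X)$ is exact.
\end{proof}

Permutations of tensor factors act by permuting letters and values. So one passes to summands by applying Young symmetrizers. A contraction of $V^{r,s}$ substitutes one of the $x_l$ for one of the $e_m$, or takes a trace if $e_m$ occurs in $x_l$.

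\begin{example}\label{ex:poly}
For $q=s=0$ there are no traces, and $\Ext^i(\cT(V^{\otimes p}),\cT(V^{\otimes r}))$ is the multilinear part of $H_{r-p-i}(\ff,\ff^{\otimes p})$. It vanishes unless $r-p-i\in\{0,1\}$. This is the homology considered in \cite{Po24,Po25}. \hfill$\bigcirc$
\end{example}

\subsection{The atypical modules}
An element of $K(M,S^rV)$ is a functional $\phi(Q,e)$ on $M$ that is polynomial of degree $r$ in $e\in V_*=\g^{-1}$. Define
\[
\epsilon:K^i(M,S^rV)\to K^i(M,S^{r+1}V),\qquad(\epsilon\phi)(Q,e)=\phi(Q,e)\circ e .
\]
This is well defined because $m\mapsto\sum_a\xi_a\otimes\partial_am$ is a $\g^0$-map $M\to V\otimes M$.

\begin{lem}\label{lem:eps}
The map $\epsilon$ anticommutes with $\delta$. Up to nonzero scalars, it induces the map $\Ext^i(M,\Omega^r)\to\Ext^i(M,\Omega^{r+1})$ given by the de Rham differential.
\end{lem}

\begin{proof}
We have $(\delta\epsilon+\epsilon\delta)\phi=\phi(Q,e)\circ x$, where $x=[Q,e]\in\g^0$. By equivariance, this is minus the derivative of $\phi$ in the direction $([x,Q],[x,e])$. Now $[x,e]=0$ and $[x,Q]=\frac12[e,[Q,Q]]$. So the result is a multiple of $d_0\psi$, where $\psi$ is obtained from $\phi$ by giving one vertex an extra leg, paired with a new output slot. This creates no closed component, so $d_0\psi$ is zero in $K$.

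Thus $(-1)^i\epsilon$ induces a morphism of $\delta$-functors of $M$. For $i=0$ it agrees with the de Rham differential $\sum_a d\xi_a\,\partial_a$ up to a nonzero scalar. Every Yoneda class of positive degree is the image of a class under a connecting map. Hence the two morphisms agree in all degrees.
\end{proof}

For $M=\cT(Y)$ and $X=S^rV$, all the letters $e_m$ become one letter $e$, which occurs $r$ times, and $\epsilon c=e\wedge c$. Let $K'_r(Y)$ be spanned by the chains in which no $t_l$ is the letter $e$, and put $K'_{-1}(Y)=0$. By \eqref{eq:delta} this is a subcomplex, and
\begin{equation}\label{eq:K'}
K(\cT(Y),S^rV)=K'_r(Y)\oplus e\wedge K'_{r-1}(Y).
\end{equation}
This applies to $Y=V^{p,q}$, to its socle, and to their summands.

\begin{theo}\label{thm:simples}
Let $X,Y\in\Tgl$ be simple.
\begin{enumerate}[(1)]
\item If $X$ is typical, then $\Ext^\bullet(L(Y),L(X))$ is the cohomology of the total complex of $K(L(Y),X^\bullet)$.
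\item For $r\ge0$ we have $\Ext^i(\cT(Y),L_r)\cong H^i(K'_{r-1}(Y))$.
\item The group $\Ext^i(L_a,L_b)$ is $\C$ if $i=a-b$, and is zero otherwise.
\end{enumerate}
In particular, $\bigoplus_i\Ext^i(L(Y),L(X))$ is finite dimensional for all $X$ and $Y$.
\end{theo}

In (1), the complex for typical $Y$ is given by Proposition~\ref{prop:words}. For $L(Y)=L_a$, it is the cokernel of the map $K(\Omega^{a+1},X^\bullet)\to K(\Omega^a,X^\bullet)$ induced by the de Rham differential.

\begin{proof}
Part (1) is Theorem~\ref{thm:ext}.

The resolution $L_r\to\Omega^{r+\bullet}$ gives a spectral sequence with $E_1^{j,i}=\Ext^i(\cT(Y),\Omega^{r+j})$ for $j\ge0$. By Lemma~\ref{lem:eps} and \eqref{eq:K'}, its rows are exact except at $j=0$, where the kernel is $e\wedge H^i(K'_{r-1}(Y))$. This proves (2).

For $Y=S^aV$ there are no letters $z_m$, and the only nonzero Lie monomial is $e$. So $K'_{b-1}(Y)$ is zero unless $b=a+1$, in which case it is $\C$ in degree $0$. By (2), the same holds for $\Ext^\bullet(\Omega^a,L_b)$.

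Next, $K(\C,S^rV)$ is $\C$ in degree $0$ for $r=0$, and is zero for $r>0$. By the spectral sequence, this gives (3) for $a=0$. Now use \eqref{eq:dR} and induction on $a$. For $b\ne a+1$ we get $\Ext^{i+1}(L_{a+1},L_b)\cong\Ext^i(L_a,L_b)$. For $b=a+1$ we get $\Ext^i(L_{a+1},L_b)\cong\Ext^i(\Omega^a,L_b)$. This proves (3).

The three parts cover all pairs of simple modules, and the complexes in (1) and (2) are finite dimensional.
\end{proof}

\section{Blocks}

\begin{theo}\label{thm:block}
Any two simple objects of $\TW$ are connected by a sequence of nonsplit extensions. Hence $\TW$, $\TWlf$ and the category of finite length objects of $\TW$ each have one block. None of them is equivalent to $\Tgl$ or to $\tTgl$.
\end{theo}

\begin{proof}
Call two simple modules \emph{linked} if they are connected in this way. Every nonzero submodule of $\cT(\tilde X)$ meets $\tilde X$, and hence contains $L(X)$. So $\cT(\tilde X)$ is indecomposable of finite length, and its composition factors are linked.

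By Theorem~\ref{thm:gl}(4), we may therefore add a box to both $\lambda$ and $\mu$, or remove a box from both, without changing the class of $L(V_{\lambda,\mu})$. These moves connect all pairs with a given value of $|\lambda|-|\mu|$. Indeed, they reduce to the case where one partition is empty, and they allow one box of the other to be moved. Thus the composition factors of all the modules $\cT(X)$ with $|X|=j$ lie in one class $B_j$.

Choose $r,s\geq 0$ with $r-s=j$, and put $Y=\soc V^{r+1,s+2}$, so that $|Y|=j-1$. Consider $K(\cT(Y),V^{r,s})$, in which $i=1-k$. In a chain of degree $0$, every value is a single letter and there are no traces. The $s+2$ letters $z_m$ would then have to occur among $t_1,x_1,\dots,x_s$, so $K^0=0$. Also $K^2=0$. Finally, $K^1$ contains the nonzero chain
\[
(e_1,\dots,e_r,[z_{s+1},z_{s+2}];\,z_1,\dots,z_s).
\]
Hence $\Ext^1(\cT(Y),\cT(V^{r,s}))\ne0$, and $B_{j-1}=B_j$.

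Every nonzero module has a simple subquotient, so none of the three categories is a nontrivial product. On the other hand, $\Tgl$ and $\tTgl$ decompose according to degree.
\end{proof}

\section{Failure of Koszulity}

For a Koszul algebra, the Yoneda algebra of the simple modules is generated by $\Ext^0$ and $\Ext^1$ \cite[Theorem~2.10.1]{BGS96}. We show that this fails in $\TW$. By Corollary~\ref{cor:lf}, it then fails for the locally finite and the finite length modules as well.

Let $A=\cT(\fsl(\infty))$. This module is simple, since $\fsl(\infty)=\soc V^{1,1}$ is typical. Let $\Lie(r)$ and $\Cyc(r)$ be the $S_r$-modules of multilinear Lie words and cyclic words in $r$ letters.

\begin{prop}\label{prop:A}
We have
\[
\Ext^i(A,\cT(V^{r,s}))\cong
\begin{cases}
\Lie(r)&\text{if }s=1\text{ and }r=i+1,\\
\Cyc(r)&\text{if }s=0,\ i\ge1\text{ and }r\in\{i,i+1\},\\
0&\text{otherwise.}
\end{cases}
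\]
Moreover, $\Ext^i(A,L_r)$ is $\C$ if $i=r-1\ge1$, and is zero otherwise.
\end{prop}

\begin{proof}
Chains involve one letter $z$ and one value $y\ne z$. Each $x_l$ contains $z$, so $s\le1$. Let $\ff_0$ be the free Lie algebra on $E=\langle e_1,\dots,e_r\rangle$, and let $U=\bU(\ff_0)$, with augmentation ideal $U^+$. We take multilinear parts throughout.

If $s=1$, then $x_1=\ad(u)z$ with $u\in U$. The complex computes $H_k(\ff_0,U\otimes\ff_0)$, where $(u\otimes y)\cdot t=ut\otimes y+u\otimes[y,t]$. This module is free over $U$. So the homology is $\Lie(r)$ in degree $k=0$, represented by the chains $(y;z)$.

If $s=0$, then $z$ occurs in $y$, in some $t_l$, or in a trace. The chains of the first kind form a subcomplex. In the quotient, the chains of the third kind form a subcomplex. The component of $\delta$ from the second kind to the third is
\[
\ad(u)z\wedge\omega\otimes y\longmapsto-\tr(zu)\,\omega\otimes y,
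\]
which is bijective. So the quotient is acyclic.

In a chain of the first kind, $y=\ad(u)z$ with $u\in U^+$, and $u\cdot t=ut-tu$. Since $\ff_0$ is free, the homology is that of the two-term complex
\[
U^+\otimes E\to U^+,\qquad u\otimes e\mapsto ue-eu.
\]
For $r\ge1$ its cokernel is $\Cyc(r)$. For $r\ge2$ both terms are the regular representation of $S_r$, so the kernel is also $\Cyc(r)$. For $r\le1$ the kernel is zero. Since $i=r-k$, this proves the first formula.

The trivial representation occurs once in $\Cyc(r)$. Put $h^i_r=\dim H^i(K'_r(\fsl(\infty)))$. By \eqref{eq:K'}, the sum $h^i_r+h^i_{r-1}$ is $1$ for $i\ge1$ and $r\in\{i,i+1\}$, and is $0$ otherwise. So $h^i_r=1$ if $r=i\ge1$, and $h^i_r=0$ otherwise. Now apply Theorem~\ref{thm:simples}(2).
\end{proof}

\begin{lem}\label{lem:first}
If $L$ is simple and $\Ext^1(A,L)\ne0$, then $L=L_2$, or $L=\cT(X)$ with $X$ of size $(2,2)$.
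\end{lem}

\begin{proof}
For $L=L_r$ this follows from Proposition~\ref{prop:A}. Let $L=\cT(X)$ with $X$ typical, and use the resolution $X^\bullet$. Either $\Hom(A,\cT(X^1))\ne0$, or the map
\begin{equation}\label{eq:edge}
\Ext^1(A,\cT(X^0))\to\Ext^1(A,\cT(X^1))
\end{equation}
is not injective. In the first case $X$ has size $(2,2)$, by Proposition~\ref{prop:A} and Theorem~\ref{thm:gl}(3).

In the second case, Proposition~\ref{prop:A} shows that $X^0$ is $V$, $S^2V$ or $\Lambda^2V\otimes V_*$. The first two are not typical. For the third, $X^0\to X^1=V$ is the contraction. The source of \eqref{eq:edge} is then spanned by the class of $([e_1,e_2];z)$. Its image is a nonzero multiple of the class of the chain with $y=[e_1,z]$, which generates $\Cyc(1)$. So \eqref{eq:edge} is injective, a contradiction.
\end{proof}

\begin{lem}\label{lem:second}
If $X$ is simple of size $(2,2)$, then $\Ext^1(\cT(X),L_3)=0$.
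\end{lem}

\begin{proof}
By Theorem~\ref{thm:simples}(2), it suffices to show that $H^1(K'_2(\soc V^{2,2}))=0$. The letters are $e,e,z_1,z_2$. No $t_l$ is $e$, and no $y_l$ is a letter $z_m$.

For $j\in\{1,2\}$ put $\bar\jmath=3-j$, $f_j=[e,z_j]$ and $\tau_j=\tr(z_j)$. A chain of degree $1$ has $k=1$, and it contains either one bracket or one factor $\tau_j$. So these chains have the basis
\[
\mathsf a_j=\tau_{\bar\jmath}\,z_j\otimes(e,e),\quad
\mathsf b=[z_1,z_2]\otimes(e,e),\quad
\mathsf c_j=z_j\otimes(f_{\bar\jmath},e),\quad
\mathsf c'_j=z_j\otimes(e,f_{\bar\jmath}).
\]
We use \eqref{eq:delta}, together with $\tr([z_1,z_2])=0$ and $[e,[z_j,z_{\bar\jmath}]]=[f_j,z_{\bar\jmath}]-[f_{\bar\jmath},z_j]$. This gives
\begin{align*}
\delta\mathsf a_j&=\tau_{\bar\jmath}(f_j,e)+\tau_{\bar\jmath}(e,f_j)-\tau_1\tau_2(e,e),\\
\delta\mathsf b&=([f_1,z_2]-[f_2,z_1],\,e)+(e,\,[f_1,z_2]-[f_2,z_1]),\\
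\delta\mathsf c_j&=([f_j,z_{\bar\jmath}],e)+(f_{\bar\jmath},f_j)-\tau_j(f_{\bar\jmath},e),\\
\delta\mathsf c'_j&=(e,[f_j,z_{\bar\jmath}])+(f_j,f_{\bar\jmath})-\tau_j(e,f_{\bar\jmath}).
\end{align*}

Suppose that $\beta\mathsf b+\sum_j(\alpha_j\mathsf a_j+\gamma_j\mathsf c_j+\gamma'_j\mathsf c'_j)$ is a cocycle. The words $[f_1,z_2]$ and $[f_2,z_1]$ are linearly independent, so $\gamma_1=\gamma_1'=-\beta$ and $\gamma_2=\gamma_2'=\beta$. The coefficient of $\tau_{\bar\jmath}(f_j,e)$ gives $\alpha_j=\gamma_{\bar\jmath}$. Hence the cocycle is $\beta$ times
\[
\mathsf b+\mathsf a_1-\mathsf a_2-\mathsf c_1-\mathsf c_1'+\mathsf c_2+\mathsf c_2'=\delta\bigl(z_1\wedge z_2\otimes(e,e)\bigr).\qedhere
\]
\end{proof}

\begin{theo}\label{thm:koszul}
We have $\Ext^2(A,L_3)\cong\C$, but there is no simple module $L$ for which $\Ext^1(A,L)$ and $\Ext^1(L,L_3)$ are both nonzero. Hence the Yoneda algebra of the simple objects of $\TW$ is not generated in degrees $0$ and $1$, and $\TW$ is not Koszul.
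\end{theo}

\begin{proof}
The first claim is part of Proposition~\ref{prop:A}. If $\Ext^1(A,L)\neq0$, then $L$ is one of the modules in Lemma~\ref{lem:first}. For these, $\Ext^1(L,L_3)=0$ by Theorem~\ref{thm:simples}(3) and Lemma~\ref{lem:second}.
\end{proof}

\end{document}
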